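\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm,siunitx,hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{A tight ring trap for quantum gases insensitive to radio-frequency field errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically how to make the bottom of a radio-frequency-dressed ring trap insensitive to the local Rabi frequency. Switching the dressing frequency periodically between two values cancels amplitude and polarization errors to first order, and gives a potential known in closed form. For the field gradient and rf amplitude of an existing apparatus we predict a radial frequency of \SI{1.25}{kHz}, while the corrugation caused by a \ang{1} polarization tilt falls from \SI{2.5}{kHz} to \SI{10}{Hz}. A field with $2n+3$ tones extends the cancellation to any order $n$. We also bound the confinement of every periodically modulated trap with a flat bottom, and show that the two-frequency scheme reaches this bound to first order in the ratio of gap to Rabi frequency.
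\end{abstract}
\maketitle

\section{Introduction}

A quantum gas in a closed guide can carry a persistent current \cite{Ryu2007}, which makes the ring a basic element of atomtronic circuits \cite{Amico2021}. One-dimensional (1D) rings, where the current decays through specific mechanisms \cite{Polo2019}, put two demands on the trap. The transverse level spacing must exceed the temperature and the chemical potential. At the same time, the potential along the ring must be flat on the scale of this small chemical potential.

Tight rings are obtained by cutting a radio-frequency (rf) dressed quadrupole trap \cite{Zobay2001,Perrin2017} with light sheets \cite{Morizot2006,Heathcote2008}. In this way de Go\"er de Herve \emph{et al.} \cite{deGoer2021} reached \SI{643}{Hz} radially and \SI{2.72}{kHz} vertically, and projected a radial frequency of \SI{860}{Hz} for the 1D regime. The weak point of this trap is its flatness. Its bottom lies at the local Rabi frequency, which has to be much larger than the radial frequency to prevent spin flips \cite{Burrows2017}. A polarization tilt of \ang{1} then corrugates the ring by almost \SI{2.5}{kHz} \cite{deGoer2021}, and recent dressed-trap experiments still trim the polarization with three antennas \cite{Cassus2026}. A field polarized linearly along the axis tolerates a rigid tilt, but not a quadrature component or an amplitude gradient. Time-averaged adiabatic rings \cite{Lesanovsky2007,Sherlock2011,Pandey2019} can be extremely smooth, but they are less tight and their bottom also follows the Rabi frequency.

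Several dressing frequencies have been combined to build multiple wells \cite{Courteille2006,Harte2018}, and dressing has been used to protect transitions against changes of the static field \cite{Kazakov2015,Sinuco2021,Foxon2025}. In spin control, modulating a drive to protect against its own amplitude errors is an old idea. It underlies rotary echoes \cite{Solomon1959}, ensemble control \cite{Li2006}, concatenated driving \cite{Cai2012,Cohen2017} and the sweet spots of Floquet qubits \cite{Huang2021,Briseno2025}. A trap adds a requirement: the gap must stay strongly dependent on the detuning, since this dependence provides the confinement.

Here we show that the dependence on the amplitude can be removed while most of the confinement is kept, and we determine how much confinement must be given up. To our knowledge neither result has been obtained before. The work is theoretical. The potentials and bounds are derived within the rotating-wave approximation (RWA) and the adiabatic approximation, as in Ref.~\cite{deGoer2021}. Effects beyond these approximations are only estimated.

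We first present an exactly solvable modulation, its extension to arbitrary order and the general bound. We then describe how the trap is loaded, and evaluate its flatness, its losses and its prospects for the 1D regime with the parameters of Ref.~\cite{deGoer2021}. The derivations are collected in the appendices.

\section{Principle of the modulated ring trap}
\label{sec:principle}

We consider $^{87}$Rb atoms of mass $M$ in $F=1$, held by a light sheet in the equatorial plane of a quadrupole field. In this plane the Larmor frequency is $\alpha r$. Its detuning from an rf carrier of frequency $\omega$ is $\delta=\alpha(r-r_0)$, with $r_0=\omega/\alpha$. Energies are written as angular frequencies.

\subsection{Adiabatic potential for a periodic envelope}

Let all antennas be fed with the same complex envelope, of period $T=2\pi/\nu$. With the spin axis $Z$ along the local static field, the RWA Hamiltonian is
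\begin{equation}
H(t)=\delta F_Z+\xi\,[b_X(t)F_X+b_Y(t)F_Y].
\label{eq:H}
\end{equation}
Here $\xi=1+\varepsilon$ is the ratio of the local coupling to its nominal value, and the local rf phase has been absorbed in the choice of $X$. Tilt, ellipticity, amplitude gradients and slow amplitude drifts therefore all act through the single number $\varepsilon$. For example, tilting a horizontal circular polarization by a small angle $\Theta_z$ gives
\begin{equation}
\varepsilon(\phi)\simeq-\sqrt2\,\Theta_z\cos(\phi-\phi_0)
\label{eq:tilt}
\end{equation}
at azimuth $\phi$, where $\phi_0$ is a constant \cite{deGoer2021}.

The evolution over one period is a spin rotation. The trapped state is polarized along its axis, and we write the rotation angle as $VT$, with $0<V<\nu$. The quasi-energies are $mV$ modulo $\nu$, with $m=0,\pm1$, and the adiabatic potential of the trapped state $m=1$ is $\hbar V(\delta,\xi)$. Its minimum value $V_0$ is also the gap to the untrapped state $m=0$. The radial frequency is
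\begin{equation}
\omega_r=\kappa\,\alpha\sqrt{\frac{\hbar}{MV_0}},\qquad
\kappa^2=V_0\,\partial_\delta^2V .
\label{eq:omegar}
\end{equation}
The factor $\kappa$ compares the confinement with that of a single-tone trap with the same gap. A single tone of Rabi frequency $\Omega$ gives $V=\sqrt{\delta^2+\xi^2\Omega^2}$, so that $\kappa=1$ and the bottom moves by $\Omega\varepsilon$.

\subsection{Frequency-keyed dressing}
\label{sec:keyed}

We keep a constant Rabi frequency $\Omega$ and switch the rf frequency between $\omega-\Delta$ and $\omega+\Delta$ every half period, with a continuous phase. This is ordinary frequency-shift keying, and its spin dynamics is that of a qubit under latching modulation \cite{Silveri2015}. We define
\begin{gather}
w=\frac{\xi\Omega T}{4},\qquad D=\frac{\Delta T}{4},\qquad d=\frac{\delta T}{4},\nonumber\\
u_\pm=\sqrt{w^2+(D\pm d)^2},\qquad \theta_\pm=\arctan\frac{D\pm d}{w},
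\end{gather}
and $\bar\theta=(\theta_++\theta_-)/2$. The potential is given exactly by (see Appendix~\ref{app:keyed})
\begin{equation}
\sin^2\frac{VT}{4}=\cos^2\bar\theta\,\sin^2\frac{u_++u_-}{2}
+\sin^2\bar\theta\,\sin^2\frac{u_+-u_-}{2}.
\label{eq:exact}
\end{equation}
It is even in $\delta$, so an amplitude error does not move the ring. With $u=\sqrt{w^2+D^2}<\pi$ and $\chi=V_0T/4$, the bottom and the curvature at $\delta=0$ follow from
\begin{gather}
\sin\chi=\frac{w\sin u}{u},\qquad \kappa^2=\frac{2\chi}{\sin2\chi}\,Q,\label{eq:bottom}\\
Q=\frac{D^4}{u^4}+\frac{2w^2D^2\sin^2u}{u^6}+\frac{w^4\sin u\cos u}{u^5}.\label{eq:Q}
\end{gather}

The bottom is now a non-monotonic function of the rf amplitude. It is stationary at $\xi=1$ when
\begin{equation}
\frac{\Delta^2}{\Omega^2}=-u\cot u,\qquad \frac\pi2<u<\pi .
\label{eq:magic}
\end{equation}
For a given $\Omega$, each $u$ in this interval fixes $\Delta$ and $T$. We call these settings magic points. Around a magic point,
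\begin{gather}
V(0,1+\varepsilon)=V_0\left[1-C\varepsilon^2+O(\varepsilon^3)\right],\label{eq:second}\\
C=\frac{\tan\chi}{\chi}\,\frac{3D^2+w^4}{2u^2}.\nonumber
\end{gather}
The first-order corrugation vanishes for any error pattern $\varepsilon(\phi)$, and this pattern need not be known.

Our working point will be $u=5/2$, for which
\begin{gather}
w=1.199,\qquad D=2.194,\qquad \chi=0.2912,\nonumber\\
V_0/\Omega=0.243,\qquad \kappa=0.799,\qquad C=1.36 .
\label{eq:point}
\end{gather}

\subsection{Cancellation to arbitrary order}
\label{sec:order}

A 1D gas feels the transverse ground-state energy. In the harmonic approximation, the part of it that depends on the rf field is
\begin{equation}
E(\xi)=V(0,\xi)+\tfrac12\omega_r(\xi).
\label{eq:E}
\end{equation}
This energy can be flattened to any order with the envelope
\begin{equation}
b_X=\sum_{j=0}^{n}a_j\cos 2j\nu t,\qquad b_Y=A\nu\cos\nu t,
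\label{eq:tones}
\end{equation}
which contains $2n+3$ tones.

The precise statement is proved in Appendix~\ref{app:order}. Choose an order $n\ge1$, a number $\kappa_0<1$, and a gap with $V_0^3>\hbar\alpha^2/M$, which adiabaticity requires in any case. For every sufficiently small $A>0$, and then every sufficiently large $\nu$, there are real coefficients $a_j$ such that the potential at $\xi=1$ has a minimum $V_0$ at $\delta=0$, with
\begin{equation}
E(1+\varepsilon)=E(1)+O(\varepsilon^{n+1}),\qquad \kappa>\kappa_0 .
\label{eq:anyorder}
\end{equation}
The first $n$ derivatives of $E$ vanish exactly at finite $\nu$. The price is a large peak amplitude and bandwidth, and hence a high carrier frequency. The numbers given below use only the keyed trap.

\subsection{Limit on the radial confinement}
\label{sec:bound}

At finite rf amplitude, flatness costs some confinement. Consider any periodic envelope with peak Rabi frequency $\Omega$, and any minimum $V_0$ of its potential. Let $S=\partial_\xi V$ at $\xi=1$ be the sensitivity to amplitude errors. We show in Appendix~\ref{app:bound} that
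\begin{equation}
\kappa^2\le K^2+(1-K^2)\frac{V_0}{V_0+\nu},\qquad
K=\frac{\Omega+S}{\Omega+V_0}.
\label{eq:bound}
\end{equation}
A single tone has $S=V_0$ and gives equality. For a flat trap, $S=0$, we also find
\begin{equation}
\kappa\le1-\frac{V_0}{\Omega}+O\!\left[(V_0/\Omega)^{3/2}\right],
\label{eq:asbound}
\end{equation}
with a remainder that is uniform over all waveforms and periods.

As $u\to\pi$, the magic points of the keyed trap satisfy
\begin{equation}
\kappa=\frac{\Omega}{\Omega+V_0}+O\!\left[(V_0/\Omega)^3\right].
\label{eq:askeyed}
\end{equation}
Frequency keying is therefore optimal among all periodic modulations to first order in $V_0/\Omega$. It remains close to optimal at the working point \eqref{eq:point}, where $K=0.805$. There, Eq.~\eqref{eq:bound} gives $\kappa\le0.84$ for any flat trap with the same or a shorter period, and $\kappa\le0.91$ for any period. The keyed trap has $\kappa=0.80$.

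\section{Loading procedure}

The keyed ring is continuously connected to the usual one. One first loads the single-tone ring as in Ref.~\cite{deGoer2021}, and then ramps $\Delta$ slowly from zero to its magic value at fixed $\Omega$ and $T$.

At the start $w=1.199<\pi/2$, so that $V_0=\Omega<\nu$. During the ramp $u$ grows from $w$ to $5/2$. By Eq.~\eqref{eq:bottom} the gap decreases monotonically to $0.243\,\Omega$ and never reaches $0$ or $\nu$.

The radial curvature also stays positive. For $u\le\pi/2$ this is clear from Eq.~\eqref{eq:Q}. For $u>\pi/2$ we have $w^2/u^2<0.59$ and $|\sin u\cos u|/u<1/\pi$, so that $Q>0.41^2-0.59^2/\pi>0$. The atoms thus remain at a minimum of radius $r_0$ throughout the ramp.

\section{Expected performance of the ring trap}
\label{sec:performance}

We take the largest gradient and equatorial coupling reported in Ref.~\cite{deGoer2021}, $\alpha/2\pi=\SI{16}{kHz/\micro m}$ and $\Omega/2\pi=\SI{50}{kHz}$. The working point then corresponds to $\Delta/2\pi=\SI{91.5}{kHz}$ and $\nu/2\pi=\SI{65.5}{kHz}$. We choose a carrier near \SI{620}{kHz}, which gives $r_0\simeq\SI{39}{\micro m}$. At this radius the light sheet of Ref.~\cite{deGoer2021} still provides a vertical frequency above \SI{2.3}{kHz}.

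\subsection{Oscillation frequency and flatness}

With $\hbar/2\pi M=\SI{116.3}{Hz.\micro m^2}$, Eqs.~\eqref{eq:omegar} and \eqref{eq:point} give
\begin{equation}
V_0/2\pi=\SI{12.1}{kHz},\qquad \omega_r/2\pi=\SI{1.25}{kHz}.
\end{equation}
At $d=1.5$, Eq.~\eqref{eq:exact} gives $V/2\pi\simeq\SI{38.5}{kHz}$, so the trap is at least \SI{26}{kHz} deep.

A tilt of \ang{1} makes $\varepsilon$ vary between $\pm0.0247$, and the resulting corrugation is $CV_0\varepsilon^2=2\pi\times\SI{10}{Hz}$. Table~\ref{tab} compares this with single-tone rings. At the same rf amplitude the corrugation is reduced about 240 times.

The higher radial frequency comes from the smaller gap, and a weaker single tone would also provide it. The third row of the table is the single-tone trap with the same gap and radial frequency as the keyed ring, and hence nearly the same spin-flip rate. Its corrugation is still 60 times larger.

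\begin{table}[b]
\caption{\label{tab}Calculated gap, radial frequency and peak-to-peak corrugation for a \ang{1} polarization tilt. The last column is the tilt at which the corrugation reaches $\omega_r/20$. The second row is the 1D design of Ref.~\cite{deGoer2021}. The gradient is \SI{16}{kHz/\micro m}, except in the third row where it is \SI{12.8}{kHz/\micro m}.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Dressing & $V_0/2\pi$ & $\omega_r/2\pi$ & Corrugation & Tolerance\\
 & (kHz) & (Hz) & (Hz) & (deg)\\
\hline
Single tone & 50 & 770 & 2470 & 0.016\\
Single tone & 40 & 860 & 1970 & 0.022\\
Single tone & 12.1 & 1250 & 600 & 0.10\\
Keyed & 12.1 & 1250 & 10 & 2.5
\end{tabular}
\end{ruledtabular}
\end{table}

The zero-point energy does not spoil the cancellation. Equations~\eqref{eq:bottom} and \eqref{eq:Q} give $\partial\ln\omega_r/\partial\ln\xi=-0.49$ at the working point, so that
\begin{equation}
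\frac{E(1+\varepsilon)-E(1)}{2\pi}\simeq-(\SI{0.31}{kHz})\,\varepsilon-(\SI{16}{kHz})\,\varepsilon^2 .
\end{equation}
Lowering the rf amplitude by about 1\% makes $E$ stationary. Other small corrections that depend on the rf field only through $\xi$, such as the anharmonic and quadratic Zeeman shifts, likewise only displace this maximum.

The rf stirring of Refs.~\cite{Heathcote2008,deGoer2021} remains available. A deliberate amplitude offset $\varepsilon_0$ restores a linear response $-2CV_0\varepsilon_0\varepsilon$ to a rotating ellipticity, with adjustable size and sign.

\subsection{Estimates of losses and residual errors}

For a single-tone trap, the golden-rule calculation of Burrows \emph{et al.} \cite{Burrows2017} gives a ground-state spin-flip rate
\begin{equation}
\Gamma\approx\omega_r\,\frac{\pi^{3/2}(q+\eta)^2}{4q}\,e^{\eta^2-2\eta q},
\label{eq:loss}
\end{equation}
with $\eta^2=V_0/\omega_r$ and $q^2=1+2\eta^2$. We use it as an order-of-magnitude estimate for the keyed trap, for two reasons. First, such rates are controlled by the complex zeros of the gap. The zeros of Eq.~\eqref{eq:exact} lie within about 1\% of $\delta=\pm iV_0/\kappa$, their position in the equivalent single-tone trap. Second, the additional decay channels release an energy of at least $V_0+\nu$, and so require a much larger momentum transfer.

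With $\eta^2=9.7$ we obtain $\Gamma\sim10^{-3}\,\mathrm{s}^{-1}$. This is slow compared with the three-body half-life of about a minute expected for the 1D ring of Ref.~\cite{deGoer2021}. Excited radial states decay faster, so the gas should be cooled before the gap is lowered.

The antennas may respond differently at the two frequencies, giving local couplings $\xi\Omega(1\pm\beta\pm i\psi)$. The trace computed in Appendix~\ref{app:keyed} is then even in $\psi$ and invariant under $(\delta,\beta)\to(-\delta,-\beta)$. The minimum of the potential thus changes only at second order in $\beta$ and $\psi$.

Terms beyond the RWA can be estimated by noting that the field is monochromatic during each half period. Their leading effect is then to renormalize the coupling and shift the detuning \cite{Cassus2026}. The renormalization is absorbed in $\xi$. For a counter-rotating amplitude $\Omega_-\simeq\Omega$, the Bloch--Siegert shift in the two half periods is
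\begin{equation}
\frac{\Omega_-^2}{2(2\omega\pm\Delta)}\simeq\frac{\Omega_-^2}{4\omega}\mp\frac{\Omega_-^2}{8\omega^2}\Delta .
\end{equation}
The first term displaces the ring by about \SI{60}{nm} without changing its energy. The second rescales $\Delta$. Since $\Delta\,\partial_\Delta V_0=-2\pi\times\SI{42}{kHz}$, it lowers the bottom by about \SI{35}{Hz}, an amount that varies by 3 to \SI{4}{Hz} around the ring for a \ang{1} tilt.

Each frequency step also gives the spin a kick of order $\Omega\Delta/\omega^2\sim10^{-2}$~rad, which depends on the carrier phase. These kicks average out if the beat notes of $\omega$ and $2\omega$ with the harmonics of $\nu$ avoid zero, the gap and the lowest trap resonances. The choice $\omega=9\nu+2\pi\times\SI{30}{kHz}$ puts the lowest beat notes at 30 and \SI{5.5}{kHz}.

Defects of the light sheet are not corrected by the modulation. Because of gravity, a total corrugation of \SI{10}{Hz} would also require a sheet horizontal to about \SI{60}{\micro rad}, as well as low optical scattering.

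\subsection{Towards uniform one-dimensional rings}

For equal transverse frequencies, the gas becomes quasi-1D below a linear density $1/4a$, where $a$ is the scattering length. At this density the 1D mean-field chemical potential is $\mu=\hbar\omega_r/2$ \cite{Morizot2006,deGoer2021}. A density uniform to 10\% then requires a corrugation below $\omega_r/20$, which is the criterion used in Table~\ref{tab}.

The \SI{860}{Hz} design meets this criterion only if the polarization is aligned to about \ang{0.02}. The keyed ring tolerates \ang{2.5}, or equivalently amplitude errors of $\pm6\%$. The temperature limit $\hbar\omega_r/k_B$ also rises from about 40 to \SI{60}{nK}.

\section{Conclusion}

We have shown that a periodic modulation of the dressing field frees the bottom of a dressed ring trap from its linear dependence on the Rabi frequency. Frequency keying at the magic condition \eqref{eq:magic} needs no additional antenna and no additional rf amplitude. For the apparatus of Ref.~\cite{deGoer2021}, it predicts nearly twice the measured radial frequency, and a polarization tolerance about a hundred times wider than that of the 1D design proposed there. At a given peak amplitude and gap, no periodic waveform with a flat bottom confines better to first order in $V_0/\Omega$. With more tones and more rf power, the cancellation extends to any order.

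These predictions remain to be tested experimentally, in particular the lifetime, which we have only estimated. Since the results rest on the local Hamiltonian \eqref{eq:H} alone, they should also be useful for dressed guides on atom chips and for bubble traps in microgravity, where the rf coupling is inhomogeneous as well.

\appendix

\section{Potential of the frequency-keyed trap}
\label{app:keyed}

We use the frame that follows the instantaneous rf phase. It differs from the frame of Eq.~\eqref{eq:H} by a periodic rotation about $Z$, so the quasi-energies are the same. In the two half periods the Hamiltonian is $(\delta\pm\Delta)F_Z+\xi\Omega F_X$.

The rotation angle can be computed in the spin-$1/2$ representation. The two propagators are $\exp(-iu_\pm\mathbf n_\pm\cdot\bm\sigma)$, with $\mathbf n_\pm=(\cos\theta_\pm,0,\pm\sin\theta_\pm)$ and $\mathbf n_+\cdot\mathbf n_-=\cos2\bar\theta$. Half the trace of their product is
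\begin{align}
\cos\frac{VT}{2}&=\cos u_+\cos u_--\mathbf n_+\!\cdot\mathbf n_-\sin u_+\sin u_-\nonumber\\
&=\cos^2\bar\theta\cos(u_++u_-)+\sin^2\bar\theta\cos(u_+-u_-),
\end{align}
which is equivalent to Eq.~\eqref{eq:exact}.

For small $d$ we have
\begin{align}
\tfrac12(u_++u_-)&=u+\frac{w^2d^2}{2u^3}+O(d^4),\nonumber\\
\tfrac12(u_+-u_-)&=\frac{Dd}{u}+O(d^3),\\
\cos^2\bar\theta&=\frac{w^2}{u^2}+\frac{2w^2D^2d^2}{u^6}+O(d^4).\nonumber
\end{align}
Substitution gives
\begin{equation}
\sin^2\frac{VT}{4}=\frac{w^2\sin^2u}{u^2}+Qd^2+O(d^4).
\end{equation}
Hence $VT/4=\chi+Qd^2/\sin2\chi+O(d^4)$, which proves Eqs.~\eqref{eq:bottom} and \eqref{eq:Q}.

Differentiating $\sin\chi$ at fixed $D$ yields
\begin{equation}
\partial_w\sin\chi=\frac{D^2\sin u+w^2u\cos u}{u^3},
\end{equation}
which vanishes under condition \eqref{eq:magic}. At such a point,
\begin{align}
w^2\partial_w^2\sin\chi&=\frac{w^3(3u\cos u-w^2\sin u)}{u^3}\nonumber\\
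&=-\frac{3D^2+w^4}{u^2}\sin\chi ,
\end{align}
and Eq.~\eqref{eq:second} follows. In the same way $D\,\partial_D\chi=-(D^2/w^2)\tan\chi$, which gives the value of $\Delta\,\partial_\Delta V_0$ used in the text.

Finally, let $\lambda=D^2/w^2$, which tends to infinity as $u\to\pi$. Condition \eqref{eq:magic} gives $\sin u/u=(\lambda^2+u^2)^{-1/2}$, and $w^2=u^2/(1+\lambda)$. Therefore $\chi=O(\lambda^{-3/2})$ and
\begin{equation}
\frac{V_0}{\Omega}=\frac1\lambda+O(\lambda^{-3}),\qquad
Q=\frac{\lambda^2}{(1+\lambda)^2}+O(\lambda^{-3}).
\end{equation}
Eliminating $\lambda$ gives Eq.~\eqref{eq:askeyed}.

\section{Construction of a trap flat to order $n$}
\label{app:order}

\subsection{Effective Hamiltonian}

For the envelope \eqref{eq:tones}, a time shift by $T/2$ followed by a rotation by $\pi$ about $X$ changes $\delta$ into $-\delta$ and leaves the drive unchanged. Thus $V$ is even in $\delta$ for every $\xi$.

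We remove $b_Y$ by a periodic rotation about $Y$ through the angle $\gamma=\xi A\sin\nu t$, as in the dressing of a Land\'e factor \cite{Haroche1970}. The Hamiltonian becomes
\begin{align}
H'={}&\delta\,(F_Z\cos\gamma-F_X\sin\gamma)\nonumber\\
&+\xi b_X\,(F_X\cos\gamma+F_Z\sin\gamma).
\end{align}
As a function of $s=\nu t$, it does not depend on $\nu$. Denoting the average over a period by $\av{\cdot}$, we have
\begin{gather}
\av{H'}=J_0(A\xi)\,\delta F_Z+G(\xi)F_X,\\
G(\xi)=\xi\sum_{j=0}^na_jJ_{2j}(A\xi),\nonumber
\end{gather}
where the $J_k$ are Bessel functions.

Set $\tau=1/\nu$. The propagator obeys $i\partial_sU=\tau H'U$, so $U(2\pi)=1-2\pi i\tau\av{H'}+O(\tau^2)$ is analytic in $\tau$, $\delta$, $\xi$ and the $a_j$. The Floquet Hamiltonian $i\ln U(2\pi)/2\pi\tau$ is then analytic near $\tau=0$, where it equals $\av{H'}$. Near a point with $\tau=\delta=0$, $G>0$ and $J_0>0$, the functions $V$, $\kappa$ and $E$ are therefore analytic too. At $\tau=0$ they are
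\begin{gather}
V=\sqrt{G^2+J_0^2(A\xi)\,\delta^2},\qquad \kappa=J_0(A\xi),\nonumber\\
E=G+\frac{\alpha}{2}J_0(A\xi)\sqrt{\frac{\hbar}{MG}} .
\label{eq:E0}
\end{gather}

\subsection{Choice of the coefficients}

We have to solve the $n+1$ equations
\begin{equation}
V(0,1)=V_0,\qquad \partial_\xi^iE(1)=0\quad(1\le i\le n)
\label{eq:system}
\end{equation}
for $a_0,\dots,a_n$. We start at $\tau=0$.

The derivatives $G^{(i)}(1)$, for $0\le i\le n$, depend linearly on the $a_j$ through the matrix $W_{ij}=\partial_\xi^i[\xi J_{2j}(A\xi)]_{\xi=1}$. After column $j$ is divided by $(A/2)^{2j}/(2j)!$, this matrix tends to $\partial_\xi^i\xi^{2j+1}|_{\xi=1}$ as $A\to0$. Row $i$ of the limit is a monic polynomial of degree $i$ evaluated at $1,3,\dots,2n+1$. Its determinant is therefore a nonzero Vandermonde determinant. We fix $A>0$ small enough that $W$ is invertible and $J_0(A)>\max(\kappa_0,0)$.

The first equation in \eqref{eq:system} is $G(1)=V_0$. By Eq.~\eqref{eq:E0}, $\partial_\xi^iE(1)$ equals $(1-\omega_r/4V_0)\,G^{(i)}(1)$ plus a function of lower derivatives of $G$. The assumption $V_0^3>\hbar\alpha^2/M$ implies $\omega_r<V_0$, so this coefficient is nonzero. The equations thus fix the $G^{(i)}(1)$ one after the other, and $W^{-1}$ gives the $a_j$.

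At this solution, the Jacobian of the system \eqref{eq:system} is the product of an invertible triangular matrix and $W$. By the implicit function theorem, the solution persists for all sufficiently small $\tau$. By continuity the curvature stays positive and $\kappa>\kappa_0$, and evenness in $\delta$ keeps the minimum at $\delta=0$. This proves Eq.~\eqref{eq:anyorder}.

\section{Computation of the bound on the confinement}
\label{app:bound}

\subsection{Sensitivity and curvature}

At the minimum we write $H=\mathbf B\cdot\mathbf F$, with $\mathbf B=\delta\,\ee_Z+\bb(t)$, $\bb\cdot\ee_Z=0$ and $|\bb|\le\Omega$. Take a right-handed orthonormal frame whose third axis is the spin of the trapped state. Let it precess about $\mathbf B$, and turn it back by the angle $V_0t$ about its third axis. The resulting frame is periodic and obeys
\begin{equation}
\dot\ee_i=(\mathbf B-V_0\ee_3)\times\ee_i .
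\label{eq:frame}
\end{equation}
In this frame the Hamiltonian is $V_0F_3$.

A periodic perturbing field $\mathbf f$ adds $\sum_if_iF_i$, with $f_i=\mathbf f\cdot\ee_i$. We apply Floquet perturbation theory \cite{Sambe1973} in the spin-$1/2$ representation, where the quasi-energies $\pm V_0/2$ are distinct modulo $\nu$. Writing $f_1+if_2=\sum_k\tilde f_ke^{-ik\nu t}$, we get
\begin{equation}
V=V_0+\av{f_3}+\frac12\sum_k\frac{|\tilde f_k|^2}{V_0+k\nu}+O(f^3).
\end{equation}
The oscillating part of $f_3$ does not contribute at second order, because its harmonics $k$ and $-k$ cancel.

Let $Z_i=\ee_Z\cdot\ee_i$ and $Z_1+iZ_2=\sum_kc_ke^{-ik\nu t}$. Taking $\mathbf f$ proportional to $\bb$, and then to $\ee_Z$, gives
\begin{equation}
S=\av{\bb\cdot\ee_3},\qquad
\kappa^2=\sum_k\frac{V_0\,|c_k|^2}{V_0+k\nu}.
\label{eq:sums}
\end{equation}
A constant rotation of $\ee_1$ and $\ee_2$ makes $c_0=\av{Z_1}\ge0$ and $\av{Z_2}=0$. Since $0<V_0<\nu$, the terms with $k<0$ are not positive. Also $\sum_k|c_k|^2\le1$. Hence
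\begin{equation}
\kappa^2\le c_0^2+(1-c_0^2)\frac{V_0}{V_0+\nu}.
\label{eq:c0bound}
\end{equation}

\subsection{Constraint from the peak amplitude}

Equation~\eqref{eq:frame} gives
\begin{equation}
\dot Z_2=V_0Z_1-\bb\cdot(Z_1\ee_3-Z_3\ee_1).
\end{equation}
The left-hand side averages to zero. Subtracting $S$ and using $\bb\cdot\ee_Z=0$, we obtain
\begin{gather}
V_0c_0-S=\av{\bb\cdot\mathbf v},\\
\mathbf v=(Z_1-1)\ee_3-Z_3\ee_1+Z_3\ee_Z .\nonumber
\end{gather}
The sum of the first two terms of $\mathbf v$ has squared norm $(1-Z_1)^2+Z_3^2$, and its component along $\ee_Z$ is $-Z_3$. The third term removes this component, so $|\mathbf v|=1-Z_1$. It follows that
\begin{equation}
V_0c_0-S\le\Omega(1-c_0),
\end{equation}
that is, $c_0\le K$. The right-hand side of Eq.~\eqref{eq:c0bound} increases with $c_0$, which proves Eq.~\eqref{eq:bound}.

\subsection{Bound independent of the period}

Let $y=1-c_0$, and let $Z_{1,k}$ and $Z_{2,k}$ be the Fourier coefficients of $Z_1$ and $Z_2$. Because $1-Z_1\ge0$ has average $y$, we have $|Z_{1,k}|\le y$ for $k\ne0$. Parseval's identity gives
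\begin{equation}
\sum_{k\ge1}|Z_{2,k}|^2=\tfrac12\av{Z_2^2}\le\tfrac12(1-c_0^2)\le y .
\end{equation}
Moreover $|c_k|^2-|c_{-k}|^2\le4|Z_{1,k}||Z_{2,k}|$.

We pair the terms $k$ and $-k$ in Eq.~\eqref{eq:sums}, and use $V_0<\nu$ and the Cauchy--Schwarz inequality:
\begin{align}
\kappa^2-c_0^2&\le\sum_{k\ge1}\frac{V_0\,(|c_k|^2-|c_{-k}|^2)}{V_0+k\nu}
\le4y\sum_{k\ge1}\frac{|Z_{2,k}|}{1+k}\nonumber\\
&\le4\sqrt{\pi^2/6-1}\;y^{3/2}\le3.3\,y^{3/2}.
\end{align}

For $S=0$ we have $y\ge y_0=V_0/(\Omega+V_0)$. If $y\ge0.1$, Eq.~\eqref{eq:c0bound} gives $\kappa^2\le0.905$. On $0\le y\le0.1$, the function $(1-y)^2+3.3\,y^{3/2}$ is decreasing. In all cases, therefore,
\begin{equation}
\kappa^2\le\max\left\{0.905,\ (1-y_0)^2+3.3\,y_0^{3/2}\right\}.
\end{equation}
Expanding for small $V_0/\Omega$ gives Eq.~\eqref{eq:asbound}.

\end{document}
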